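# The non-arithmetic cusped hyperbolic orbifolds of minimal volume in dimensions 4 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-arithmetic cusped hyperbolic $n$-orbifold of minimal volume for $n=4$ and $n=10$. In each case it is unique, and it is a Coxeter pyramid glued from two arithmetic pyramids. The proof compares the horoball diagrams seen from two tangent horoballs and estimates the volume by integration over a Ford domain.

**Keywords.** Hyperbolic orbifold, non-arithmetic lattice, Coxeter pyramid, horoball packing, volume.

## 1. Introduction

A cusped hyperbolic $n$-orbifold is a quotient $V=\mathbb H^n/\Gamma$ by a non-cocompact lattice $\Gamma\subset\operatorname{Isom}\mathbb H^n$, which need not preserve orientation. A cusp of $V$ lifts to a horoball packing, and the stabiliser of each horoball is a crystallographic group. By Böröczky's density bound [2], its point group must be large when $V$ is small.

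In this way Meyerhoff [14] found the smallest cusped orbifold for $n=3$, Hild and Kellerhals [12] for $n=4$, and Hild [11] for $n\le9$. All of these are arithmetic. Building on the work of Adams [1], Drewitz and Kellerhals [5] proved that $\mathbb H^3/[5,3,6]$ is the smallest non-arithmetic cusped 3-orbifold. They pointed out that the problem is much harder for $n\ge4$, and to our knowledge it has not been solved in any such dimension.

We solve it in two dimensions. Take the affine graph $\widetilde G_2$ for $n=4$ and $\widetilde E_8$ for $n=10$. Join a new node $x$ to the affine node, which gives $[6,3,3]$ and $E_{10}$, respectively. Join two further nodes to $x$ by edges of weights $3$ and $4$, and join them to each other by an edge of weight $\infty$. The result is the graph of a Coxeter pyramid group $\Gamma_*\subset\operatorname{Isom}\mathbb H^n$.

**Theorem.** *Let $n=4$ or $n=10$. The quotient $\mathbb H^n/\Gamma_*$ is the unique non-arithmetic cusped hyperbolic $n$-orbifold of minimal volume. Its volume is*
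$$v_*=\frac{23\,\pi^2}{4320}\quad(n=4),\qquad v_*=\frac{\pi^5}{310\,393\,036\,800}\quad(n=10).$$

The groups $\Gamma_*$ themselves are known. They belong to Tumarkin's pyramid groups [16], whose commensurability was studied in [7]. Unlike $[5,3,6]$, they are hybrids in the sense of Gromov and Piatetski-Shapiro [6], of the kind constructed by Ruzmanov and Vinberg (see [17]).

**Proposition.** *Every non-arithmetic cusped hyperbolic orbifold of dimension less than $10$ has larger volume than $\mathbb H^{10}/\Gamma_*$.*

For $n=4$, the value $v_*$ is $23/3$ times the minimal cusped volume, so the density bound alone leaves many continuous families of cusps. We start from the tools of [1, 5, 12], in particular Adams' small horoballs. Hecke's discreteness theorem then quantises the short translation lengths. Each remaining configuration is excluded by an integrality criterion or a volume integral, usually without identifying the group. No computer search is involved. The decimals below are values of explicit elementary expressions and one-variable integrals.

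Section 2 provides the background and the horoball lemmas. Sections 3 and 4 prove the Theorem for $n=4$ and $n=10$. Section 5 proves the Proposition. The Appendix lists the crystallographic data that we use.

## 2. Non-arithmetic cusped hyperbolic orbifolds

### 2.1. Cusps and horoball packings

Put $d=n-1$ and use the upper half space over $\mathbb R^d$. Choose *any* cusp of $V$ and place it at $\infty$. Expand a horoball $B_\infty$ until it touches one of its own images, disregarding the other cusps, and normalise its height to $1$.

A *ball* will mean a member of $\mathcal B=\Gamma B_\infty$. A ball $B\ne B_\infty$ has a centre $y\in\mathbb R^d$ and a diameter $h\le1$. It is *full-sized* if $h=1$, and $Z$ denotes the set of centres of full-sized balls. For distinct balls,
$$e^{\operatorname{dist}(B_\infty,B)}=\frac1h,\qquad e^{\operatorname{dist}(B_1,B_2)}=\frac{|y_1-y_2|^2}{h_1h_2}\ge1.\tag{1}$$
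Since $\Gamma$ is transitive on $\mathcal B$, the number $h_1h_2/|y_1-y_2|^2$ is again a diameter. We often use the following consequence of (1).

**(O)** *The diameter $h$ is at most the distance from $y$ to any other point of $\Gamma_\infty y$. In particular, a mirror of $\Gamma_\infty$ at distance less than $h/2$ from $y$ contains $y$.*

Let $L$, $P$ and $A$ be the translation lattice, the point group and the Euclidean covolume of $\Gamma_\infty$. The stabiliser $S\subset\Gamma_\infty$ of $z\in Z$ is its *site group*. The orbit of $z$ has volume per point $c=A|S|$.

The bisector of $B_\infty$ and $B$ is the hemisphere of radius $\sqrt h$ about $y$. Call $B$ *visible* if this hemisphere carries a facet of the Dirichlet–Voronoi cell of $B_\infty$. This relation between $B$ and $B_\infty$ is symmetric. The cell lies above the graph of $\sqrt\eta$, where $\eta(x)=\sup_B(h-|x-y|^2)$, and it suffices to take visible balls in the supremum. Hence
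$$\operatorname{vol}V=\frac1d\int_{\mathbb R^d/\Gamma_\infty}\eta^{-d/2}\,dx.\tag{2}$$

Böröczky's theorem [2, 13] gives
$$A\le d\,\delta_n\operatorname{vol}V.\tag{3}$$
Here $1/\delta_n$ is the mean of $(1-r^2)^{-d/2}$ over a regular Euclidean $d$-simplex of edge $1$, and $r$ is the distance to the nearest vertex. One has $\delta_4<0.7305$. For $n=9$ and $10$, the mean of $r^2$ exceeds $0.285$ and $0.298$, respectively. Jensen's inequality therefore gives $\delta_9<0.27$ and $\delta_{10}<0.204$.

### 2.2. Coxeter pyramids and their volumes

Let $\Lambda\subset\mathbb R^{d-1}$ be the lattice $A_2$ for $n=4$ and $E_8$ for $n=10$, scaled to minimal length $1$. Its squared covering radius is $1/3$ or $1/2$. Its symmetry group $\widetilde W$ is a Coxeter group of type $\widetilde G_2$ or $\widetilde E_8$. The alcove $\Delta$ has a vertex at $0$ and volume
$$\alpha=\frac{\sqrt3}{24}\qquad\text{or}\qquad\alpha=\frac1{16\cdot696729600}.$$

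Let $\Pi_k$ be the region over $\Delta\times[0,\cos\frac\pi k]$ that lies above the unit hemisphere. Gluing $\Pi_3$ and $\Pi_4$ along their facets over $\Delta\times\{0\}$ gives the pyramid of $\Gamma_*$. Its graph has a cycle with product $-2\sqrt2$, so $\Gamma_*$ is non-arithmetic by Vinberg's criterion [18].

The volume of an even-dimensional Coxeter polyhedron is $\frac12\operatorname{vol}(\mathbb S^n)|\chi|$. Here $\chi=\sum_T(-1)^{|T|}/|W_T|$, summed over the sets of nodes that generate finite groups. This gives the following values of $|\chi|$.

| $n$ | $\Pi_3$ | $\Pi_4$ | $\Pi_5$ | $\Gamma_*$ |
|---|---|---|---|---|
| 4 | $1/720$ | $1/384$ | $61/14400$ | $23/5760$ |
| 10 | $1/N$ | $33/(2N)$ | – | $35/(2N)$ |

Here $N=183\,936\,614\,400$. The stated values of $v_*$ follow. Note that $\operatorname{vol}\Pi_5>v_*$ for $n=4$.

### 2.3. Some horoball geometry

Let $z\in Z$, let $B_z$ be its ball, and let $\iota_z$ be the inversion in the unit sphere about $z$. Take $z$ as the origin. An element of $\Gamma$ sending $B_z$ to $B_\infty$ has the form $f\iota_z$, where $f$ is a Euclidean isometry and $f(0)\in Z$.

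Thus $\iota_z\mathcal B=f^{-1}\mathcal B$ is a congruent copy of $\mathcal B$. We call it the *opposite diagram* and mark its data $Z',L'$ by primes. Both diagrams have the same site group $S$ at $0$. If $f(0)\in\Gamma_\infty0$, we may choose $f$ in the normaliser of $S$ in $O(d)$.

For an arbitrary ball, the opposite diagram is defined in the same way by the inversion in its hemisphere.

**Lemma 1.** *Let $x\in Z$ and $x'\in Z'$ be non-zero, and put $\nu=|x'|^2$. There is a ball with centre $x'/\nu$ and diameter $1/\nu$. Consequently:*

*(a) $Z$ and $Z'$ contain the same unit vectors;*

*(b) either $x=x'$ is a unit vector, or $2\langle x,x'\rangle\le|x|^2|x'|^2$;*

*(c) if $\nu>1$, the covering radius of $Z$ is at least $1/\sqrt\nu$.*

*Proof.* Apply $\iota_z$ to the full-sized ball at $x'$ and use (1). ∎

These are the $(1/d)$-balls of [1]. Write $\varphi=2\cos\frac\pi5$, let $r_v$ be the reflection in $v^\perp$, and put
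$$\mathcal H=\{4\cos^2\tfrac\pi k:k\ge3\}\cup[4,\infty).$$
The first elements of $\mathcal H$ are $1,\ 2,\ \varphi^2=2.618\ldots,\ 3,\ 3.246\ldots,\ 3.414\ldots,\ 3.532\ldots$

**Lemma 2.** *(a) Let $L'$ be the opposite lattice at a ball of diameter $h$. If $v\in L$ and $v'\in L'$ are non-zero and parallel, then $|v||v'|/h\in\mathcal H$.*

*(b) If $L\cap L'$ contains a unit vector $v$ at $z\in Z$, then $r_v\iota_z\in\Gamma$.*

*(c) If $z\ne w$ lie in $Z$ and $\iota_z\iota_w\in\Gamma$, then $|z-w|^2\in\mathcal H$. If $|z-w|=1$, then $\iota_z\iota_w\iota_z$ is the Euclidean reflection exchanging $z$ and $w$.*

*Proof.* (a) The two translations act on $\mathbb Rv$ by $x\mapsto x+|v|$ and $x\mapsto x/(1+|v'|x/h)$. Up to conjugacy, they generate a subgroup of index at most $2$ in $\langle x+\lambda,\,-1/x\rangle$, where $\lambda^2=|v||v'|/h$. By Hecke [10], this group is discrete only if $\lambda^2\in\mathcal H$.

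(b) In this case the translations generate the modular group. Its element $-1/x$ extends to $r_v\iota_z$.

(c) Let $|z-w|=2\cos\theta<2$. The images of $B_\infty$ and $B_z$ under the powers of the rotation $\iota_z\iota_w$ surround its axis at all multiples of the angle $2\theta$. Two of them at angle $2\theta$ are tangent. They can be disjoint only if $\theta=\pi/k$. The last assertion is the case $k=3$. ∎

**Lemma 3.** *Let $Y\subset\mathbb R^d$ be a periodic set with integral squared distances and covering radius at most $1$. Then $\Gamma$ is arithmetic in each of the following cases:*

*(a) $Y=L=L'$ at some $z\in Z$;*

*(b) $Y\subset Z$ is $\Gamma_\infty$-invariant, and $\Gamma$ meets $\operatorname{Sym}(Y)\,\iota_z$ for every $z\in Y$.*

*Proof.* Let $K$ be the lattice generated by $Y-Y$. The group $\operatorname{Sym}(Y)$ and the inversions $\iota_z$, $z\in Y$, preserve the integral form $|x|^2-uw$ on $K\oplus\mathbb Z^2$. So they lie in an arithmetic group.

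Consider a subgroup containing a translation lattice of rank $d$ and an element of each coset $\operatorname{Sym}(Y)\iota_z$. A highest point in any of its orbits lies above all unit hemispheres centred in $Y$. By the covering hypothesis, the subgroup has finite covolume.

In case (b), $\Gamma$ contains such a subgroup. In case (a), it contains $\langle L,\iota_zL\iota_z\rangle$, which has index at most $2$ in $\langle L,\iota_z\rangle$. ∎

**Lemma 4.** *Let $z\in Z$, and let $B\ne B_z$ be a visible ball with centre $y$ and diameter $h$.*

*(a) If $\iota_zB\in\mathcal B$, then $|y-z|=1$ or $|y-z|^2\ge1+h$.*

*(b) If $\iota_z\in\Gamma$ and $|y-z|=1$, then the opposite diagram at $B$ has a mirror orthogonal to $y-z$ at distance $h/2$ from $y$. If a mirror of $\Gamma_\infty$ is tangent to the unit sphere at $y$, then $h=1$ and $L$ contains a unit vector.*

*Proof.* (a) If $|y-z|<1$, every point above the unit hemisphere is closer to $\iota_zB$ than to $B$, so $B$ is not visible. If $|y-z|>1$, apply (1) to $B$ and $\iota_zB$.

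(b) Inversion in the hemisphere of $B$ sends the unit sphere to the stated plane and preserves the mirrors through $y$. Two parallel mirrors at distance $h/2$ give a translation of length $h$, whereas all translations have length at least $1$. ∎

When (a) applies to all points of a set $Y\subset Z$, we call $B$ *on-sphere* if $\operatorname{dist}(y,Y)=1$, and *off-sphere* otherwise. An off-sphere ball has $h\le R^2-1$, where $R$ is the covering radius of $Y$.

### 2.4. Layered cusps

Suppose that $\Gamma_\infty$ preserves the splitting $\mathbb R^{d-1}\times\mathbb R$ into horizontal and vertical directions, that $L\cap\mathbb R^{d-1}=\Lambda$, and that $L'\supset\Lambda$ at every $z\in Z$.

Let $G_0\subset\Gamma_\infty$ be the subgroup preserving each horizontal hyperplane, and write its covolume in $\mathbb R^{d-1}$ as $m\alpha$. Let $\ell$ be the length of a fundamental interval for the action on the vertical line. Then $A=\alpha m\ell$.

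The cusp is *layered* if in addition $Z=\Lambda\times T$ for some $T\subset\mathbb R$. In this case $m=[\widetilde W:G_0]$. Consecutive layers bound *slabs*, and the fundamental interval consists of half-slabs. For a half-slab, let $I$ be the mean over $\mathbb R^{d-1}/\Lambda$ of the vertical integral of $\eta^{-d/2}$. By (2),
$$\operatorname{vol}V=\frac{m\alpha}{d}\sum I,\qquad\text{while}\qquad I_*:=\frac{d\,v_*}{\alpha}<\begin{cases}2.185&(n=4),\\98.92&(n=10).\end{cases}\tag{4}$$

A slab is *standard* if $\eta=1-\operatorname{dist}(\cdot,Z)^2$ on it. Half of a standard slab of thickness $2\cos\frac\pi k$ contributes $m\operatorname{vol}\Pi_k$ to the volume.

**Lemma 5.** *In a layered cusp, the thickness $g$ of each slab satisfies $g^2\in\mathcal H$. Suppose that all slabs are standard with $g\le\sqrt2$, that $\Gamma$ is non-arithmetic, and that $\operatorname{vol}V\le v_*$. Then $\Gamma$ is conjugate to $\Gamma_*$.*

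*Proof.* The first assertion follows from Lemma 2(b) and (c). For the second, both thicknesses $1$ and $\sqrt2$ must occur, by Lemma 3(b). Hence $\operatorname{vol}V\ge m\,v_*$.

So $m=1$, and the fundamental interval consists of one half-slab of each kind. Since $G_0=\widetilde W$, the group $\Gamma$ contains the inversions $\iota_z$ and the reflections in both mid-planes. Thus it contains $\Gamma_*$, and the covolumes agree. ∎

## 3. Proof of the Theorem for $n=4$

In this section $\Gamma$ is non-arithmetic and $\operatorname{vol}V\le v_*$.

### 3.1. Notations and first estimates

By (3), $A<0.1152$. By Hales' theorem [9], a periodic set in $\mathbb R^3$ with minimal distance at least $1$ has volume per point at least $1/\sqrt2$. Summing over the orbits in $Z$ gives
$$\sum\frac1{|S|}<0.163.\tag{5}$$
So every site group has order $8,12,16,24$ or $48$, and correspondingly
$$c<0.922,\quad1.383,\quad1.8433,\quad2.765,\quad5.53.$$

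Suppose that all visible balls have diameter at most $\kappa$, except for balls of diameters $h_1,\dots,h_q$ per point of the orbit of $z$. Integrating (2) over each exceptional ball separately gives
$$3|S|\operatorname{vol}V\ \ge\ \kappa^{-3/2}c-4\pi\sum_i\Big(\frac{\tau_i^3}{3}-\tau_i+\arctan\tau_i\Big),\qquad\tau_i=\sqrt{h_i/\kappa-1}.\tag{6}$$
The ball $B_z$ is always one of the exceptions. Each row of the following table therefore contradicts $\operatorname{vol}V\le v_*$.

| Row | $\lvert S\rvert$ | $c\ge$ | $\kappa$ | Further exceptions, at most | Bound (6) | $3\lvert S\rvert v_*<$ |
|---|---|---|---|---|---|---|
| 1 | 12 | 1.299 | 1/2 | none | 2.18 | 1.892 |
| 2 | 16 | 1.455 | 1/2 | none | 2.62 | 2.523 |
| 3 | 24 | 2.267 | 1/2 | none | 4.91 | 3.784 |
| 4 | 24 | 2.427 | 2/3 | three, $h\le\sqrt3/2$ | 3.82 | 3.784 |
| 5 | 48 | 2.828 | 2/5 | one, $h\le1/2$ | 7.67 | 7.567 |
| 6 | 48 | 4 | 3/5 | none | 7.98 | 7.567 |
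| 7 | 48 | 4.137 | 3/5 | one | 7.65 | 7.567 |
| 8 | 48 | 4.503 | 2/3 | one | 7.61 | 7.567 |

If $P$ is hexagonal, trigonal or tetragonal, we call its principal axis vertical. Let $a$ be the minimal length of the horizontal sublattice $L_0$, and let $b$ be the vertical period of $L$.

If $S$ contains an element of order $3$ or $4$, the opposite diagram has the same principal axis. Then $b^2\in\mathcal H$, and $L_0'$ is $L_0$ rotated by an angle $\theta\le\pi/6$ or $\theta\le\pi/4$, respectively. By Lemma 1(b),
$$a=1\ \text{ and }\ \theta=0,\qquad\text{or}\qquad a^2\ge2\cos\theta.\tag{7}$$
If $S$ contains a reflection in a vertical plane, then $\theta$ is $0$ or maximal. If $\theta=0$, then $a^2\in\mathcal H$.

### 3.2. The hexagonal and trigonal cusps

By the Appendix, site groups of order $8$ do not occur here. So all points of $Z$ lie on 3-fold axes, and (7) applies at each of them. Denote the vertices of the alcove of $L_0$ by $0$, $M$ (an edge midpoint) and $C$ (a triangle centre).

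#### 3.2.1. The case $a=1$

Each horizontal layer of $Z$ is one coset of $\Lambda$. Consecutive layers, at distance $g$, are either aligned or shifted by a deep hole of $\Lambda$. Closest points $z,w$ of two such layers lie in a common plane orthogonal to a unit vector $v\in\Lambda$. By Lemma 2, $\nu=|z-w|^2\in\mathcal H$.

For shifted layers, $\nu=g^2+\frac13$ is not $1$. Otherwise the element $r_v\iota_z\iota_w\iota_z\in\Gamma_\infty$ would not preserve the vertical direction. Thus always $g\ge1$. Also, $m\ell<1.597$.

*Suppose that $m\ge2$.* Then $m=2$, all slabs are equivalent, and $g=2\ell<1.597$. Aligned layers give $g^2\in\{1,2\}$, and Lemma 3(b) excludes them.

For shifted layers, $G_0$ fixes two classes of 3-fold axes, so it is the reflection group $\widetilde A_2$. Hence $|S|=12$ and $\iota_z\in\Gamma$. The covering radius of $Z$ is less than $1$, so only full-sized balls are visible.

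- If $\nu\ge\varphi^2$, then $c>1.3$ and Row 1 applies.
- If $\nu=2$, the region above the unit hemispheres over one $\widetilde A_2$-triangle and one slab is a Coxeter polyhedron. Its three vertical walls and two hemispheres form a triangle graph with pendant nodes at two different vertices. This gives $\chi=1/120$, as the two layer walls contribute zero. The orbifold has half this volume, namely $\pi^2/180>v_*$.

*Therefore $m=1$.* The cusp is layered, and all $\iota_z$ lie in $\Gamma$.

We claim that a ball which is not full-sized has $h\le1/\sqrt3$, and that $h\le1/2$ unless it lies on a 3-fold axis. Away from $\Lambda\times\mathbb R$ this is (O). On $\Lambda\times\mathbb R$, the opposite horizontal lattice is $\Lambda$ or its rotation by $\pi/6$. In the first case $1/h\in\mathcal H$. In the second, a shortest opposite translation sends $B_\infty$ to a ball of diameter $h^2$ at distance $|h-1/\sqrt3|$ from the axis over $C$. For $h>1/\sqrt3$, (O) would give $\sqrt3h-1\ge h^2$, which is impossible.

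By Lemma 4, such a ball, if visible, is centred at distance at least $\sqrt{2/3}$ from every layer. Its hemisphere therefore stays over its own slab. A slab with $g\le\varphi$ has no point at distance $1$ from $Z$, so it is standard. The value $g=\varphi$ is excluded because $\operatorname{vol}\Pi_5>v_*$.

It remains to exclude $g\ge\sqrt3$. Since $\ell<g$, the mid-plane of such a slab is a mirror. The function $u=\operatorname{dist}(\cdot,\Lambda)^2$ satisfies $\operatorname{Prob}(u\le s)\le s/u_0$, where $u_0=\sqrt3/(2\pi)$. If $\eta\le\max(1-\operatorname{dist}(\cdot,Z)^2,\kappa)$ on the slab, with $0.3\le\kappa\le0.5$, vertical integration gives
$$I\ge\kappa^{-3/2}\Big(\frac g2-E(\kappa)\Big),\qquad E(\kappa)=\frac1{u_0}\int_0^{u_0}\frac{(1-u-\kappa)^{3/2}}{1-u}\,du.$$
For $\kappa=0.3,\ 0.368,\ 0.468,\ 0.5$, we have $E(\kappa)<0.488,\ 0.402,\ 0.287,\ 0.253$, respectively.

*The range $g\ge2.1$.* A visible ball with $1/2<h<1$ lies on one of the three 3-fold axes per cell. It is not an on-sphere ball over $C$, since its stabiliser would contain $W(A_3)$. Hence it is centred at distance at least $1$ from the layers. So there are at most $3(2g-3)$ such balls per cell in the slab. For $\kappa=1/2$, each contributes less than $0.022$ to the subtracted term in (6). Thus
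$$I\ge2^{3/2}\big(\tfrac g2-0.253\big)-0.039\,(2g-3)>2.2>I_*.$$

*The range $\sqrt3<g<2.1$.* Here $g>1.8$. A visible ball in the slab has $h\le g-2\sqrt{2/3}$ if it is not on the mid-plane. On the mid-plane it is off-sphere: otherwise its stabiliser contains a rotation of order at least $7$, or $g=2$ and Lemma 4(b) applies. Then $h\le g^2/4-2/3\le g-2\sqrt{2/3}$. We may take $\kappa=0.368$ for $g<2$ and $\kappa=0.468$ for $g\ge2$. Both give $I>2.2$.

*The value $g=\sqrt3$.* The same argument gives $h\le0.1$, except possibly for a ball $B$ centred at $(M,\sqrt3/2)$ and its images. Taking $\kappa=1/2$ gives $I>1.73$. Any other half-slab has $I>0.75$, so this half-slab is the whole fundamental interval. The ball $B$ must exist, since otherwise $\kappa=0.3$ gives $I>2.29$.

In the opposite diagram at $B$, the unit sphere, the wall $MC$ and the mid-plane generate a group $\widetilde G_2$ with translation length $2h$. Hence $h=1/2$. The wall $0M$ is a horizontal mirror of that diagram, so there is a parallel mirror at distance $\sqrt3/2$. In the original diagram, this is the sphere of radius $1/\sqrt{12}$ about $(C,\sqrt3/2)$.

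Consequently $\Gamma$ contains the reflection group of the doubly truncated orthoscheme $[6,3,3,6]$, which has finite volume. Its truncating facets are at distance $\operatorname{arcosh}3$. All cyclic products are integers, so $\Gamma$ is arithmetic, a contradiction.

Lemma 5 now shows that $\Gamma$ is conjugate to $\Gamma_*$.

#### 3.2.2. The case $a^2\ge\sqrt3$

*Rhombohedral $L$.* Here $S=P=\bar3m$ and $a^2b<4.8$. By (5), $Z=L$. Thus $L'$ is $L$ or its mirror image in a horizontal plane, and $a^2\in\mathcal H$. The rhombohedral generators have norm $\nu=a^2/3+b^2/9$. We have $\nu<1.72$ if $b=1$, and $\nu<4/3$ if $b\ge\sqrt2$.

If $L'=L$, then $\nu=1$. This forces $(a^2,b^2)=(2,3)$ and $L\cong\mathbb Z^3$, which Lemma 3 excludes. Otherwise Lemma 1(b), applied to the generators of $L$ and $L'$, gives
$$(\nu-1)^2\ge\max\big(1-a^2/3,\ 1-4b^2/9\big).$$
This fails for $b=1$. For $b\ge\sqrt2$ it forces $a^2\ge3$ and $b\ge\varphi$, contradicting $a^2b<4.8$.

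*Hexagonal $L$.* Here $|P|=24$ and $a^2b<3.193$, so $b<1.85$. Each axis carries at most one point of $Z$ per period. The group $\Gamma_\infty$ fixes one class of 3-fold axes and exchanges the other two.

(i) Suppose that some $z\in Z$ lies on an axis of the exchanged classes. Its site group is $\bar6m2$. By (5), we may choose $f$ to normalise this group, so $L'=L$ and $a^2\in\{2,\varphi^2,3\}$. The orbit $Y$ of $z$ consists of two cosets of $L$. Their squared distance $\nu$ is $a^2/3$ or $a^2/3+b^2/4$, and hence at most $5/4$.

The corresponding ball of Lemma 1 has images about a 3-fold axis at mutual distance $a(1-1/\nu)<1/\nu$. So $\nu=1$. It follows that $a^2=3$, $b=1$, and $Y$ is an aligned stack of honeycombs of edge $1$.

If the hexagon centres belong to $Z$, then $Z=Z'$ is the lattice $\Lambda\oplus\mathbb Z$, and Lemma 3 applies. Otherwise Lemma 1(a) gives $f\in S$, so $\iota_z\in\Gamma$. Off-sphere balls have $h\le1/4$. An on-sphere ball with $h>1/2$ lies in a layer or a mid-plane. In a layer it is at a hexagon centre, where Lemma 4(b) gives $h=1$. In a mid-plane it has positive distance less than $0.16$ from a 6-fold axis, contrary to (O). So Row 1 applies.

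(ii) Otherwise $Z=L$ and $S=P$. Suppose first that $\theta=0$, so that $\iota_z\in\Gamma$. Then $(a^2,b^2)$ is one of $(2,1)$, $(2,2)$, $(\varphi^2,1)$ and $(3,1)$. Lemma 3 excludes the first pair.

For the other pairs, off-sphere balls have $h\le1/4$. An on-sphere centre is within $0.12$ of the wall $MC$, so it lies on this wall if $h>1/2$. Its stabiliser then contains a rotation of order $4$, $5$ or $6$, respectively. The first two orders are impossible, and Row 3 applies in those cases.

For $(3,1)$, the possible centres are $(C,0)$ and $(M,1/2)$. At $(C,0)$, Lemma 4(b) gives a horizontal translation of length $\sqrt3h$. This forces $h=1$, contrary to $Z=L$. There are three points of the second kind per cell, with $h\le\sqrt3/2$. So Row 4 applies.

(iii) Finally let $Z=L$ and $\theta=\pi/6$. By Lemma 2(b), $b\ne1$, so $a^2<2.26$. Lemma 1 gives a ball of diameter $1/a^2$ whose images about the axis over $C$ have mutual distance $a-\sqrt3/a<1/a^2$. Hence $a^2=\sqrt3$, and the ball lies on that axis.

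Lemma 2(a) gives $\sqrt3b^2\in\mathcal H$, so $b\ge\varphi$ and $c\ge2.427$. By (O), all balls with $h>2/3$ lie on 3-fold axes. Each of the three axes already carries a ball with $h\ge1/\sqrt3$. By (1), there is room for at most one further ball with $h>2/3$ per period. Its diameter is at most $\max(b^2/4,a/\sqrt3)<\sqrt3/2$. So Row 4 applies.

**Proposition 1.** *If $P$ is hexagonal or trigonal, then $\Gamma$ is conjugate to $\Gamma_*$.*

### 3.3. The tetragonal and orthorhombic cusps

#### 3.3.1. Site groups of order 8

By (5), $Z$ is a single orbit. It consists of at most two cosets of $L$, and $c<0.922$.

*Suppose that $Z$ is a lattice.* Let $\lambda_1\le\lambda_2\le\lambda_3$ be its successive minima. Put $q=\lambda_1\lambda_2$, and let $x\in[0,\frac12]$ be the cosine of the angle between the first two minimal vectors. Minkowski's bound $\lambda_1\lambda_2\lambda_3\le\sqrt2c$ gives $1\le q\le1.194$.

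The covering radius $\rho$ of the plane lattice spanned by these two vectors and the distance $s$ between its layers satisfy
$$\rho^2\le\frac q{2(1+x)}+0.013,\qquad s^2\le\frac{0.851}{q^2(1-x^2)}.$$
Both bounds are log-convex in $\log q$ and in $x$. Checking the four corners shows that the covering radius $R$ of $Z$ satisfies
$$\lambda_3^2R^2\le(\rho^2+s^2)(\rho^2+s^2/4)<1.$$

By Lemma 1(c), $\lambda_3=1$. Three independent unit vectors span a lattice of covolume at least $1/\sqrt2$ and at most $1$, so they generate both $Z$ and $Z'$. By Lemma 1(b), there are no norms in $(1,2)$. Hence twice the inner products of these generators are integers, and Lemma 3(b) gives a contradiction.

*Suppose that $Z=L\cup(L+p)$ with $2p\notin L$.* Then $|P|=16$, and $S$ fixes $p$ modulo $L$. This excludes $S=mmm$, $4/m$ and $422$. Either $S=4mm$, or $S=\bar4m2$, $L$ is centred and $p=(0,a/2,b/4)$. In both cases $S$ contains $r_v$ for the minimal vectors $v$ of $L_0$.

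If $a=1$, all $\iota_z$ lie in $\Gamma$. Some two layers are less than $0.922$ apart, and they contain points at squared distance less than $2$. By Lemma 2(c), $\Gamma_\infty$ has an oblique mirror, which is impossible. Hence $a^2\ge\sqrt2$.

For $S=\bar4m2$, the conditions $b\ge1$ and $|p|\ge1$ give $c=a^2b/4\ge15/16$, which is too large.

For $S=4mm$, the set $Z$ lies on the two 4-fold axes per cell of $L_0$. So $c\ge a^2/2$, which gives $a^2<2$ and $\theta=\pi/4$. Both classes of axes are occupied, and they have the same density. The ball of diameter $1/a^2$ has images about the second axis at distance $a-\sqrt2/a<1/a^2$. Hence $a^2=\sqrt2$, and the ball lies on that axis. It creates a gap of length at least $2^{3/4}$. There are at most two points per period, so $c\ge\sqrt2\,(1+2^{3/4})/4>0.94$, again too large.

#### 3.3.2. Site groups of order 16

Here the orbit of $0$ is $L$. We have $a^2b<1.8433$ if $L$ is primitive, and $a^2b<3.6866$ if $L$ is centred.

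*The case $\theta=\pi/4$.* By Lemma 2(b), $b\ge\sqrt2$. So $L$ is centred. Put $\xi=a^2/2$, $\beta=b^2/4$ and $\nu=\xi+\beta$. Then $1/\sqrt2\le\xi<1.304$ and $1/2\le\beta<0.85/\xi^2$.

Lemma 1 gives a ball at $(a/\sqrt2,0,b/2)/\nu$. Compare it with its image under $x\mapsto(a/2,a/2,b/2)-(x_2,x_1,x_3)$. By (O),
$$F:=\xi(\nu-\sqrt2)^2+\beta(\nu-2)^2\ge1.$$
If $\nu\le2$, then $F\le0.45+\beta(1.293-\beta)^2<0.78$. If $\nu>2$, then $\xi<0.9$. In that range $F$ increases with $\beta$ and decreases with $\xi$ along the curve $\beta=0.85/\xi^2$. Its value on this curve at $\xi=1/\sqrt2$ is less than $0.98$. Both alternatives are impossible.

*The case $\theta=0$ and $a^2\ge2$.* The lattice $L=L'$ is centred, and $a^2/2+b^2/4\in\mathcal H$. For $a^2=2$, this number lies in $(1,2)$. For $a^2\ge\varphi^2$, we get $b=1$ and then $a^2=7/2\notin\mathcal H$.

*The case $a=1$.* Now $\iota_z\in\Gamma$ for $z\in L$. The layers of $L$ are at distance $c$, and their squared minimal distance $c^2$ or $c^2+1/2$ lies in $\mathcal H$. Lemma 3 excludes the values $1$ and $2$. So $c>1.455$.

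Off-sphere balls have $h\le c^2/4-1/2<0.35$. By (O), an on-sphere ball with $h>1/2$ lies over a vertex of the square alcove. It cannot lie on the bisector of a unit vector, since its stabiliser would contain a rotation of order $3$. So its centre is $(0,0,1)$ up to symmetry, and $L$ must be centred.

The horizontal mirrors are then exactly the layers. By Lemma 4(b), the opposite diagram has a visible ball at distance $h/2$ from a layer. Its squared distance from the lattice is at most $3/4$, contrary to Lemma 4(a). Hence Row 2 applies.

**Proposition 2.** *The point group $P$ is neither tetragonal nor orthorhombic.*

### 3.4. The cubic cusps

#### 3.4.1. A non-cubic site group

By the Appendix, the orbit $Y$ of $z$ is face-centred cubic or primitive cubic with $S=\bar3m$, or it is $J$ or $J^*$ with $S=4/mmm$. Its minimal distance $\lambda$ satisfies $\lambda^2<1.57,\ 1.25,\ 1.57,\ 1.25$, respectively.

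We have $f(0)\in Y$. For order $12$ this follows from (5). For order $16$, the only alternative is a second orbit $J$, which would be at distance less than $1$ from the first.

So $f$ normalises $S$. If $f\notin S$, then $Y$ and $f^{-1}Y$ have minimal vectors at an angle whose cosine is
$$\tfrac56,\qquad\tfrac23,\qquad\tfrac{2+\sqrt2}4,\qquad\tfrac1{\sqrt2},$$
respectively. Each value exceeds $\lambda^2/2$, contrary to Lemma 1(b). Hence $f\in S$, and the same lemma gives $\lambda=1$. All four sets then have integral squared distances and covering radius at most $1$. Lemma 3(b) excludes them.

#### 3.4.2. Cubic site groups

Up to scale, the tetrahedral rotation group preserves exactly three lattices: primitive (pc), face-centred (fcc) and body-centred (bcc). Therefore $L'=L$, and all non-zero norms of $L$ lie in $\mathcal H$. Let $\lambda$ be the minimal length. A bcc lattice also has the norm $4\lambda^2/3$. After applying Lemma 3(a) and the bound $\operatorname{covol}L<5.53$, we are left with
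$$\text{pc: }\lambda^2\in\{2,\varphi^2,3\},\qquad\text{fcc: }\varphi^2\le\lambda^2<3.94,\qquad\text{bcc: }3\le\lambda^2<3.73.$$
All these have covolume at least $2\sqrt2$, so $|P|=48$.

Let $Y=\Gamma_\infty0\cup\Gamma_\infty f(0)$. Its points are fixed modulo $L$ by the tetrahedral group. Suppose that $Y\ne L$, and let $\nu$ be its minimal norm. If $L$ is pc, then $Y$ is bcc and $\nu=3\lambda^2/4$. If $L$ is fcc, then $Y$ is pc with $\nu=\lambda^2/2$, or it is bcc or a diamond structure with $\nu=3\lambda^2/8$. For bcc $L$ there are no further fixed points.

For the lattices, $1<\nu<2$ or $\nu=9/4$. Lemma 1(b) excludes the first possibility. In the second, the balls of diameter $4/9$ arising from the two ends of a minimal vector have distance $1/6$, contrary to (1). For the diamond structure, $1<\nu<1.48$. The ball of Lemma 1 then has four images about $x'$ at mutual distance $\sqrt{8\nu/3}\,(1-1/\nu)<1/\nu$, which is again impossible.

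Thus $Y=L$, $|S|=48$, and $\iota_z\in\Gamma$ for $z\in L$. Choose $\kappa$ as follows.

| $\kappa$ | pc | fcc | bcc |
|---|---|---|---|
| $2/5$ | $\lambda^2=2$ | $\lambda^2\le3$ | – |
| $3/5$ | $\lambda^2=\varphi^2$ | $\lambda^2>3$ | $\lambda^2=3$ |
| $2/3$ | $\lambda^2=3$ | – | $\lambda^2>3$ |

Consider a visible ball with $h>\kappa$ and $y\notin L$. We may assume that $y$ lies in the Voronoi cell of $0$, with $y_1\ge y_2\ge y_3\ge0$.

*On-sphere balls.* For pc and fcc, the mirror bisecting a minimal vector moves $y$ by at most $\lambda-2/\sqrt3$ or $\lambda-\sqrt2$, respectively. This is less than $\kappa$, so the mirror contains $y$. The stabiliser then has a rotation of order $k$, where $\lambda=2\cos\frac\pi k$. This leaves pc with $\lambda^2=2$. There (O) forces $y=(1,1,0)/\sqrt2$, which Lemma 4(b) excludes.

For bcc, let $e=\lambda/\sqrt3\in[1,1.116]$. Applying (O) to the mirrors $y_3=0$, $y_2=y_3$, $y_1=y_2$ and $y_1=e$ leaves three points.

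- The point $(1,0,0)$ requires $e=1$ and is excluded by Lemma 4(b).
- The point $(1,1,1)/\sqrt3$ is excluded by Lemma 4(a).
- The symmetry $y\mapsto(e,e,e)-(y_3,y_2,y_1)$ moves $(1,1,0)/\sqrt2$ by less than $0.66$, and by less than $0.59$ if $e=1$. This contradicts (O).

*Off-sphere balls.* These have $|y|^2>1+\kappa$. For bcc this is impossible, since $R^2=5\lambda^2/12<1.56$. For pc and fcc, suppose that $y$ is not the deep hole. Applying (O) to the mirrors through the deep hole gives
$$|y|^2\le\max\Big(\frac{\lambda^2}4+\frac{(\lambda-\kappa)^2}2,\ \frac{\lambda^2}2+\Big(\frac\lambda2-\frac\kappa{\sqrt2}\Big)^2\Big)\qquad\text{(pc)},$$
$$|y|^2\le\max\Big(\Big(R-\frac\kappa2\Big)^2+\frac{\kappa^2}2,\ \frac34R^2\Big),\quad R=\frac\lambda{\sqrt2}\qquad\text{(fcc)}.$$
Each bound is less than $1+\kappa$.

So there is no further exception for bcc, and at most one per cell for pc and fcc, with $h\le R^2-1$. One of Rows 5–8 applies.

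**Proposition 3.** *The point group $P$ is not cubic.*

Since $|P|\ge8$, Propositions 1–3 prove the Theorem for $n=4$.

## 4. Proof of the Theorem for $n=10$

Again, $\Gamma$ is non-arithmetic and $\operatorname{vol}V\le v_*$. A superscript $+$ denotes the rotation subgroup of a reflection group.

### 4.1. The cusp type

By (3), $A<1.82\cdot10^{-9}$. Rogers' bound $0.06007$ for the centre density in $\mathbb R^9$ [4, Table 1.2] gives $c>0.0325$. Hence every site group has order greater than $1.78\cdot10^7$.

By the classification of maximal finite rational matrix groups [15], a finite subgroup of $GL_9(\mathbb Q)$ of this size is conjugate into one of
$$W(E_8)\times\{\pm1\},\qquad W(B_9),\qquad W(E_7)\times W(G_2),\qquad W(E_7)\times W(B_2).$$
In the last two cases it is the whole group. In $W(B_9)$ it has index at most $10$, so it contains $W(D_9)^+$ or equals $W(B_8)\times\{\pm1\}$.

Suppose that $P$ is one of the two groups involving $E_7$, or $W(B_8)\times\{\pm1\}$. Let $L_1,L_2$ be the intersections of $L$ with the two invariant subspaces. The group $L/(L_1\oplus L_2)$ is a quotient of the second projection of $L$ on which $P$ acts trivially. So its order is at most $2$, and it is trivial for $G_2$. Since $\operatorname{covol}L_1\ge1/8$, we obtain $A>2.6\cdot10^{-9}$, a contradiction.

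Suppose next that $W(D_9)^+\subset P\subset W(B_9)$. Then $L$ is similar to $\mathbb Z^9$, $D_9^*$ or $D_9$. The bound $\operatorname{covol}L<0.34$ leaves only $D_9$, with minimal length less than $1.17$. Each possible site group determines the coordinate axes, as the common eigenlines of its largest normal 2-subgroup. Hence $L'=L$, and the minimal length is $1$.

By Lemma 2(b), $\Gamma$ contains the rotation subgroup of the group generated by $\widetilde D_9$ and $\iota_z$. Its graph is $\widetilde D_9$ with one node attached to an end node, and it contains $\widetilde E_8$. So $V$ has another cusp whose point group contains $W(E_8)^+$. We choose that cusp instead.

Thus we may assume that $P\subset W(E_8)\times\{\pm1\}$. Each site group has index less than $80$ in this product. Proper subgroups of $W(E_8)^+$ have index at least $120$ [3], so each site group contains $W(E_8)^+$. It follows that
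$$L=L'=a\Lambda\oplus b\mathbb Z,\qquad Z=a\Lambda\times T.$$
Now $A\ge\alpha a^8/2$ and $a^2\in\mathcal H$. Therefore $a^2\in\{1,2\}$.

### 4.2. The smaller horoballs

The marks $m_j$ of $\widetilde E_8$ are $1,2,3,4,5,6,4',2'$ along the chain and $3'$ on the branch. We name the nodes by their marks.

Consider a ball centred at $(q,t)$ with $q\in a\Delta$. Let $s_j$ be the distance from $q$ to its reflection in wall $j$, so that $\sum m_js_j=a$. Put $J=\{j:s_j>0\}$ and $m(J)=\sum_{j\in J}m_j$. Call the ball *axial* if $q=0$, and *generic* if all $s_j$ are positive.

For a generic ball, the product of the reflections $5$ and $6$ gives $h\le a/5$. For any other ball, the orbits under the affine Weyl group and its rotation subgroup coincide. Hence $h\le s_j$ for all $j\in J$, and $h\le a/m(J)$.

**Lemma 6.** *If $h>a/4$, then $a^2/h\in\mathcal H$. If $m(J)=2$ and $h>a^2/4$, then $h=a^2/2$.*

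*Proof.* If $h>a/4$, then $m(J)\le3$. The common stabiliser of the ball and $B_\infty$ therefore contains a group $W(A_3)^+$. In $W(E_8)\times\{\pm1\}$, an element of order $3$ that moves only a plane rotates the plane of an $A_2$-subsystem. Two such planes that meet in a line meet in a root line. So the two diagrams share a root direction, and Lemma 2(a) applies.

If $m(J)=2$, the ball has an image at distance $a/2$. By (1), $4h^2/a^2$ is also a diameter. Thus both $\mu=a^2/h$ and $\mu^2/4$ lie in $\mathcal H\cap(0,4)$. Then $\mu/2-1$ is an algebraic integer with all conjugates in $(-1,1)$. Hence $\mu=2$. ∎

For $u=\operatorname{dist}(\cdot,\Lambda)^2$ on $\mathbb R^8/\Lambda$, comparison with a Euclidean ball gives $\operatorname{Prob}(u\le s)\le\frac23\pi^4s^4$. In particular,
$$\operatorname{Prob}(u\ge0.2)>0.896,\quad\operatorname{Prob}(u\ge0.25)>0.746,\quad\operatorname{Prob}(u\ge0.3)>0.473.\tag{8}$$

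If $a^2=2$, Lemma 6 and the bound $h\le a/m(J)$ show that all non-axial balls have $h\le1/2$. By (8), $\eta\le1/2$ on a proportion greater than $0.746$ of $\mathbb R^9$. This gives
$$9\operatorname{vol}V/\alpha\ge8\cdot0.746\cdot2^{9/2}>135>I_*.$$

Hence $a=1$, and the cusp is layered. Every diameter less than $1$ is at most $1/2$. By Lemma 2(b), $\Gamma$ contains the rotation subgroup of the group generated by $\widetilde W$ and all $\iota_z$. A non-generic ball is fixed by a reflection of $\widetilde W$, so Lemma 4(a) applies to it.

**Lemma 7.** *Every visible non-axial ball has $h\le1/4$. Every visible ball centred in the interior of a slab of thickness $\varphi$ has $h\le1/5$.*

*Proof.* Let $B$ be visible with $1/5<h<1$. Exchange the roles of $B$ and $B_\infty$. The balls of diameter $h$ touching $B$ become full-sized balls at distance exactly $1$ from the new centre of $B_\infty$. By Lemma 4(a), their centres are nearest points of $\Lambda\times T$. A point has at most $16$ nearest points in $\Lambda$ and at most $2$ in $T$. So $B$ touches at most $32$ balls of its own diameter.

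The stabiliser of $q$ moves the reflection of $q$ in wall $j$ to the following number of points.

| $J$ | $\{2\}$ | $\{2'\}$ | $\{3\}$ | $\{3'\}$ | $\{4\}$ | $\{4'\}$ | $\{1,2\}$ | $\{1,2'\}$ |
|---|---|---|---|---|---|---|---|---|
| $j$ | $2$ | $2'$ | $3$ | $3'$ | $4$ | $4'$ | $2$ | $2'$ |
| Points | 112 | 128 | 81 | 84 | 64 | 56 | 56 | 64 |

In all these cases $s_j\ne h$. Since $h^2/s_j^2$ is a diameter, we get $s_j\ge\sqrt2h$.

Let $B$ be non-axial with $h>1/4$. For $m(J)=2$, Lemma 6 gives $h=s_j$, which is excluded. For $J=\{3\}$ or $\{3'\}$, we get $h\le1/(3\sqrt2)<1/4$. For $J=\{1,j\}$, the relation $s_1/h+2s_j/h=1/h<4$ forces $s_1=h$ and, by Lemma 6, $s_j=\sqrt2h$. But then $1/h=1+2\sqrt2\notin\mathcal H$. This proves the first assertion.

In a slab of thickness $\varphi$, the squared distance to $Z$ is less than $1.16$. So $B$ is on-sphere, and $|q|^2\ge1-\varphi^2/4>0.345$. We go through the sets with $m(J)\le4$.

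- If $1\in J$, then $|q|^2\le(1-s_1)^2/2<0.32$.
- For $J=\{2\}$ and $\{3\}$, we have $|q|^2=1/4$ and $1/3$.
- For $J=\{2,2'\}$, we have $|q|^2=\frac14+\frac14(1-2s_2)^2<0.34$.
- For $J=\{4\}$ and $\{4'\}$, we have $h\le1/(4\sqrt2)<1/5$.
- For $J=\{2'\}$ and $\{3'\}$, the stabiliser of $B$ contains $W(D_9)^+$ or $W(A_9)^+$. These groups are irreducible on $\mathbb R^9$, whereas $P$ is not.

Each case is contradictory. ∎

### 4.3. The volume of the slabs

Put
$$j(u,\kappa,g)=\int_0^{g/2}\max(1-u-t^2,\kappa)^{-9/2}\,dt.$$
This function is non-decreasing in $u$ and $g$. If $t_0=\sqrt{1-u-\kappa}\le g/2$ and $\tau=t_0/\sqrt\kappa$, then
$$j(u,\kappa,g)=\frac{\tau+\tau^3+\frac35\tau^5+\frac17\tau^7}{(1-u)^4}+\kappa^{-9/2}\Big(\frac g2-t_0\Big).$$

A point at distance at least $1$ from $Z$ is at distance at least $1/\sqrt2$ from every layer. If it is the centre of a horoball of diameter at most $1/2$, the associated hemisphere stays over its own slab. We now apply Lemma 7 and (8).

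*The range $g\ge2$.* Axial balls that are not full-sized contribute at most $1/2-u$ to $\eta$. Hence
$$I\ge0.746\,j(\tfrac14,\tfrac14,2)>133.$$

*The range $\sqrt3\le g<2$.* No axial ball inside the slab is visible. For $u=0.2,\ 0.25,\ 0.3$, the values of $j(u,\frac14,\sqrt3)$ exceed $91,\ 110,\ 131$. Hence
$$I>0.896\cdot91+0.746\cdot19+0.473\cdot21>105.$$

*The value $g=\varphi$.* Here
$$I\ge0.746\,j(\tfrac14,\tfrac15,\varphi)>114.$$

All three bounds exceed $I_*$. So every slab has $g\le\sqrt2$.

It remains to show that the slabs are standard. Start with any ball. As long as its centre lies inside a unit sphere about some $z\in Z$, replace it by its image under $\iota_z$. Each step increases its diameter and brings it closer to every point above the unit hemispheres. Each image is a ball or a mirror image of a ball under $\widetilde W$. Since the diameters form a discrete subset of $(0,1]$, the process terminates.

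It ends at $B_\infty$, or at a centre at distance at least $1$ from $Z$. The only points of the second kind lie over the deep holes of $\Lambda$, in the mid-planes of slabs with $g=\sqrt2$. Their stabilisers contain $W(D_9)^+$, so they are not centres of balls. Thus the process always ends at $B_\infty$, and all slabs are standard. Lemma 5 completes the proof of the Theorem. ∎

## 5. Final remarks

*Proof of the Proposition.* Let $v_*$ be the value for $n=10$, so that $v_*<10^{-9}$. By [11], every cusped orbifold of dimension at most $8$ has volume greater than $2\cdot10^{-8}$.

Let $n=9$ and $\operatorname{vol}V\le v_*$. Then (3) gives $A<2.14\cdot10^{-9}$, and Rogers' bound gives $c>0.06$. So site groups have order greater than $2.8\cdot10^7$. As in Section 4.1, they contain $W(E_8)^+$. Thus $L=L'$ is the lattice $E_8$ with some minimal length $a$, where $a^8<24$ and $a^2\in\mathcal H$. Hence $a^2\in\{1,2\}$, and $\Gamma$ is arithmetic by Lemma 3(a). ∎

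The Theorem also gives a sharp bound of Hurwitz type.

**Corollary.** *A non-arithmetic cusped hyperbolic $n$-manifold $M$ satisfies*
$$|\operatorname{Isom}M|\le\tfrac{5760}{23}\,\chi(M)\quad(n=4),\qquad|\operatorname{Isom}M|\le10\,510\,663\,680\,|\chi(M)|\quad(n=10).$$
*Equality holds if and only if $M$ is a regular cover of $\mathbb H^n/\Gamma_*$.*

*Proof.* Apply the Theorem to $M/\operatorname{Isom}M$. ∎

We have not determined the non-arithmetic minimum for $5\le n\le9$ or for $n\ge11$. The lemmas of Section 2.3 hold in those dimensions as well, but the classification of the possible cusps remains to be done.

## Appendix. Orbits with large site groups

The table lists the orbits of cubic space groups with a non-cubic site group of order at least $8$. It also lists the only orbit of a hexagonal space group with a site group of order $8$. The entries are read from the Wyckoff positions and lattice complexes in [8], with one representative position for each type. The last column bounds the volume per point when the minimal distance is $1$.

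| $\lvert S\rvert$ | Orbit | Position | $c\ge$ |
|---|---|---|---|
| 16, 8 | $J$ (edge midpoints of a cubic grid) | $Pm\bar3m$, $3d$ | $2\sqrt2/3$ |
| 16, 8 | $J^*$ (edge midpoints and face centres) | $Im\bar3m$, $6b$ | $4/3$ |
| 12 | face-centred cubic | $Pn\bar3m$, $4b$ | $1/\sqrt2$ |
| 12 | primitive cubic | $Im\bar3m$, $8c$ | $1$ |
| 12 | $T$ | $Fd\bar3m$, $16c$ | $\sqrt2$ |
| 8 | $W$ | $Pm\bar3n$, $6c$ | $4/3$ |
| 8 | $W^*$ | $Im\bar3m$, $12d$ | $4\sqrt2/3$ |
| 8 | orbit of $(x,0,0)$ | $Pm\bar3m$, $6e$ | $2.34$ |
| 8 | orbit of $(x,0,0)$ | $Im\bar3m$, $12e$ | $1.17$ |
| 8 | orbit of $(x,0,0)$ | $Fm\bar3m$, $24e$ | $2\sqrt2/3$ |
| 8 | stacked kagome nets | $P6/mmm$, $3f$ | $2/\sqrt3$ |

The bounds of Section 3.1 exclude $T$ and all entries with $|S|=8$.
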